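\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\dot{H}S}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{\bf Hardy-Sobolev spaces and the Poincar\'e inequality on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a doubling graph with Markov operator $P$. Assuming the $L^1$ Poincar\'e inequality, Russ and Turkawi described the Hardy-Sobolev space of $\Gamma$ by Haj\l asz gradients, maximal functionals and atoms. We add the space of potentials $(I-P)^{-1/2}H^1(\Gamma)$ to this list, and prove that all these descriptions, in their $L^2$ form, agree if and only if the $L^2$ Poincar\'e inequality holds. In particular, this inequality is necessary and sufficient for $(I-P)^{-1/2}$ to be bounded from $H^1(\Gamma)$ to the Hardy-Sobolev space. No assumption on the lower volume growth is needed, and the identities extend to a range of exponents $p<1$.
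\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Euclidean case}
We write $A\lesssim B$ when $A\le CB$ with a constant $C$ that depends only on the exponents involved and on the constants in the hypotheses, and $A\sim B$ when $A\lesssim B\lesssim A$.

The functions on $\R^n$ whose gradient lies in the Hardy space $H^1(\R^n)$ can be recognized in several ways. Their Calder\'on maximal function
$$
Nf(x)=\sup_{B\ni x}\frac1{r(B)|B|}\int_B|f-f_B|
$$
is integrable \cite{Miy90}. They satisfy Haj\l asz's inequality $|f(x)-f(y)|\le |x-y|(g(x)+g(y))$ with $g\in L^1$ \cite{KS08}. A maximal function built by testing $f$ against divergences of vector fields is integrable \cite{ART05}. Finally, by the theory of Riesz transforms \cite{FS72}, they are exactly the potentials $(-\Delta)^{-1/2}h$ with $h\in H^1(\R^n)$.

\subsection{The case of Riemannian manifolds}
On a doubling manifold with the $L^1$ Poincar\'e inequality, Badr and Dafni \cite{BD10,BD11} identified the Haj\l asz space $\dot M^{1,1}$ with a maximal space, with the atomic space of Badr and Bernicot \cite{BB10}, and with the primitives of the Hardy space of exact forms of Auscher, McIntosh and Russ \cite{AMR08}. Parts of this theory need only the doubling property. This is so for the description by $Nf$ \cite{KT07}, and for the decomposition of Haj\l asz spaces into Lipschitz atoms \cite{GMT23}.

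The description by potentials involves the Hardy space $H^1_\Delta$ adapted to the Laplacian. This space equals the Coifman-Weiss space when the $L^2$ Poincar\'e inequality holds, and is strictly smaller on the connected sum of two copies of $\R^n$ (\cite{AMR08}, Section 8.2; see also \cite{DP16,PS22}). In these results the Poincar\'e inequality, or the equivalent Gaussian bounds, appear as sufficient conditions.

\subsection{The case of graphs}
Russ and Turkawi \cite{RT12} proved two theorems at the endpoint $p=1$ on doubling graphs. Under the Poincar\'e inequality $(P_1)$, their Theorem 2.12 gives
\begin{equation}\label{RT}
\dot S^{1,1}(\Gamma)=\dot M^{1,1}(\Gamma)=\HS^1_{\max}(\Gamma)=\HS^1_{t,ato}(\Gamma),\qquad 1<t\le\infty .
\end{equation}
Their Theorem 2.15, which refines the $H^1$-$L^1$ bound of \cite{Rus01}, states that $(I-P)^{-1/2}$ is bounded from $H^1(\Gamma)$ to $\dot S^{1,1}(\Gamma)$ if $(P_2)$ holds and the volume of balls grows at least linearly. They suggest that the last assumption might be superfluous.

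Later work has freed other endpoint estimates from the Poincar\'e inequality. Bui and Duong \cite{BuD14} and Feneuil \cite{Fen14} bounded the Riesz transform on Hardy spaces adapted to $I-P$, the latter under the doubling property alone. The weak type $(1,1)$ estimate is now known on every complete manifold \cite{CJLL26} and, for the edge gradient, on every locally finite graph \cite{Wan26}.

We show that the Hardy-Sobolev estimate behaves differently: it is \emph{equivalent} to $(P_2)$. More precisely, the $L^2$ form of \eqref{RT}, completed by the space of potentials, holds if and only if $(P_2)$ holds. In that case $(I-P)^{1/2}$ is an isomorphism from $\dot M^{1,p}(\Gamma)$ onto $H^p(\Gamma)$ for $p=1$ and for $p<1$ close to $1$, whatever the volume growth. The necessity of $(P_2)$ is the main point, and we know of no earlier result of this kind, on graphs or on manifolds. The sufficiency is obtained by adapting known methods, which are credited where they are used.

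\section{Description of the results}

\subsection{Presentation of the graph}
Let $\Gamma$ be an infinite set with a symmetric weight $\mu_{xy}\ge0$. Write $x\sim y$ if $\mu_{xy}>0$, and let $E$ be the set of such pairs. The graph is assumed to be connected, with graph distance $d$ and finite weights $m(x)=\sum_y\mu_{xy}$. The spaces $L^p(\Gamma)$ of real functions, their norms $\|\cdot\|_p$ and the pairing $\langle\cdot,\cdot\rangle$ refer to the measure $m$.

Balls $B=B(x,r)$ are closed, $\lambda B=B(x,\lambda r)$, and $V(B)=V(x,r)=m(B)$. In the definitions below, all balls have radius $r(B)\ge1$. We set $C_0(B)=2B$ and $C_k(B)=2^{k+1}B\setminus2^kB$ for $k\ge1$.

The following two conditions are \emph{assumed throughout the paper}:
\begin{equation}\tag{$D$}\label{D}
V(x,2r)\le CV(x,r)\quad\text{for all }x\in\Gamma,\ r>0,
\end{equation}
\begin{equation}\tag{$\Delta(\alpha)$}\label{Da}
x\sim x\ \text{ for all }x,\qquad \mu_{xy}\ge\alpha\, m(x)\ \text{ whenever }x\sim y .
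\end{equation}
By \eqref{D} and \cite[Lemma 2.2]{CG98}, there are $s,\nu>0$ such that
\begin{equation}\label{vol}
\lambda^\nu V(x,r)\lesssim V(x,\lambda r)\lesssim\lambda^sV(x,r)\qquad(\lambda\geq1,\ r\ge1).
\end{equation}
In particular $m(\Gamma)=\infty$. The uncentered Hardy-Littlewood operator $\M_{HL}$ is of weak type $(1,1)$. We write $\M_{HL,t}g=(\M_{HL}|g|^t)^{1/t}$ and $\M_{HL,\infty}g=\|g\|_\infty$.

Define $df(x,y)=f(y)-f(x)$ on $E$, and
$$
Pf(x)=\sum_y\frac{\mu_{xy}}{m(x)}f(y),\qquad L=I-P,\qquad
\nabla f(x)=\Big(\frac12\sum_y\frac{\mu_{xy}}{m(x)}|df(x,y)|^2\Big)^{1/2}.
$$
Then $\|\nabla f\|_2^2=\langle Lf,f\rangle$. By \eqref{Da}, degrees are bounded and $\nabla f(x)\sim\max_{y\sim x}|df(x,y)|$. For an antisymmetric function $F$ on $E$, set $\|F\|_{L^t(E)}^t=\frac12\sum|F(x,y)|^t\mu_{xy}$ and $\delta F(x)=m(x)^{-1}\sum_y\mu_{xy}F(x,y)$. If $F$ has finite support, then $\langle df,F\rangle_{L^2(E)}=-\langle f,\delta F\rangle$. The edges with both ends in $B$ form the set $E_B$.

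Let $f_B$ be the mean of $f$ on $B$, and $\osc(f,B)=V(B)^{-1}\sum_B|f-f_B|m$. For $1\le t<\infty$, the Poincar\'e inequality is the condition
\begin{equation}\tag{$P_t$}
\sum_{B}|f-f_B|^t\,m\le C\,r(B)^t\sum_{B}(\nabla f)^t\,m\qquad\text{for all $f$ and all balls }B.
\end{equation}

\subsection{Hardy and Hardy-Sobolev spaces}
Let $0<p\le1$. An \emph{$H^p$-atom} is a function $a$ supported in a ball $B$, with $\sum a\,m=0$ and $\|a\|_2\le V(B)^{1/2-1/p}$. The space $H^p(\Gamma)$ consists of the pointwise sums $\sum\lambda_ia_i$ of such atoms with $(\lambda_i)\in\ell^p$. Its quasi-norm is the infimum of $\|(\lambda_i)\|_{\ell^p}$. Such series converge in $L^p(\Gamma)$.

The spaces below are taken modulo constants, and an equality between spaces includes the equivalence of their quasi-norms.

\begin{defi}
Let $1\le t\le\infty$, with conjugate exponent $t'$. Set
$$
Nf(x)=\sup_{B\ni x}\frac{\osc(f,B)}{r(B)},\qquad \M^+_tf(x)=\sup|\langle f,\delta F\rangle| ,
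$$
where the second supremum runs over the balls $B\ni x$ and the antisymmetric $F$ supported in $E_B$ with
$$
\|F\|_{L^{t'}(E)}\le V(B)^{-1/t},\qquad\|\delta F\|_\infty\le\frac1{r(B)V(B)} .
$$
The spaces $\dot S^{1,p}(\Gamma)$ and $\HS^p_{t,\max}(\Gamma)$ have quasi-norms $\|Nf\|_p$ and $\|\M^+_tf\|_p$. The quasi-norm of $\dot M^{1,p}(\Gamma)$ is the infimum of $\|g\|_p$ over all $g\ge0$ such that
\begin{equation}\label{haj}
|f(x)-f(y)|\le d(x,y)(g(x)+g(y))\qquad(x,y\in\Gamma).
\end{equation}
\end{defi}

The functional of \cite{RT12} corresponds to $t=1$. We take $\delta F$ into account at all vertices, including those on the boundary of $B$, so that constants are annihilated.

\begin{defi}
Let $1\le t\le\infty$ with $t>p$. Let $b$ be supported in a ball $B$, with $\|\nabla b\|_t\le V(B)^{1/t-1/p}$. We call $b$ a \emph{$(p,t)$-atom} if $\sum b\,m=0$, and a \emph{relaxed $(p,t)$-atom} if $\|b\|_t\le r(B)V(B)^{1/t-1/p}$.

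The space $\HS^p_{t,ato}(\Gamma)$ consists of the $f$ such that $df=\sum\lambda_i\,db_i$ on every edge, with $(p,t)$-atoms $b_i$ and $(\lambda_i)\in\ell^p$. Its quasi-norm is the infimum of $\|(\lambda_i)\|_{\ell^p}$. Relaxed atoms define $\HS^p_{t,rel}(\Gamma)$ in the same way.
\end{defi}

Since $\|\nabla b\|_p\lesssim1$ for atoms of both kinds, these series converge absolutely on each edge. For $p=1$ they converge in $\dot W^{1,1}(\Gamma)$, as required in \cite{RT12}.

We now turn to potentials. Write $(1-z)^{-1/2}=\sum_{k\ge0}c_kz^k$ and $\beta_k=c_{k-1}-c_k$. Then $c_k\sim(k+1)^{-1/2}$, $\beta_k\sim k^{-3/2}$ and $\sum_{k\ge1}\beta_k=1$. The operators
\begin{equation}\label{ST}
S_n=\sum_{k=0}^{n-1}c_kP^k,\qquad T_n=LS_n=I-\sum_{k=1}^{n-1}\beta_kP^k-c_{n-1}P^n
\end{equation}
have finite range, so they act on all functions.

\begin{defi}
We write $L^{1/2}u=f$ if $T_nu\to f$ pointwise, and $L^{-1/2}f=u$ if $dS_nf\to du$ on every edge. The space $\HS^p_{pot}(\Gamma)$ consists of the functions $u=L^{-1/2}f$ with $f\in H^p(\Gamma)$. Its quasi-norm is the infimum of $\|f\|_{H^p}$ over such $f$.
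\end{defi}

On $L^2(\Gamma)$ both limits exist and give the usual square root and the usual Riesz transform $dL^{-1/2}$ (Lemma \ref{L2} below).

\subsection{Characterization of Hardy-Sobolev spaces}
Here is the main result.

\begin{theo}\label{main}
Assume \eqref{D} and \eqref{Da}. Then $L^{1/2}$ is bounded from $\dot M^{1,p}(\Gamma)$ to $H^p(\Gamma)$ for all $\frac s{s+1}<p\le1$, and the following assertions are equivalent:
\begin{itemize}
\item[$1.$] $\Gamma$ satisfies $(P_2)$;
\item[$2.$] $\dot S^{1,1}(\Gamma)=\dot M^{1,1}(\Gamma)=\HS^1_{2,\max}(\Gamma)=\HS^1_{2,ato}(\Gamma)=\HS^1_{pot}(\Gamma)$;
\item[$3.$] $L^{-1/2}$ is bounded from $H^1(\Gamma)$ to $\dot S^{1,1}(\Gamma)$;
\item[$4.$] $L^{1/2}$ maps $\dot M^{1,1}(\Gamma)$ onto $H^1(\Gamma)$.
\end{itemize}
When they hold, there is $p_0<1$ with the following property. For all $p\in(p_0,1]$, the equalities in $2$ hold with exponent $p$, and $L^{1/2}$ is an isomorphism from $\dot M^{1,p}(\Gamma)$ onto $H^p(\Gamma)$, with inverse $L^{-1/2}$.
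\end{theo}

\begin{rem}
The implication $1\Rightarrow3$ removes the volume assumption from \cite[Theorem 2.15]{RT12}. That assumption fails, for instance, on $\Z$ with weights comparable to $(1+|x|)^{-1/2}$. By Delmotte's theorem \cite{Del99}, each of the assertions $2$, $3$ and $4$ also characterizes the parabolic Harnack inequality among graphs satisfying \eqref{D} and \eqref{Da}.
\end{rem}

The maximal and atomic descriptions come from the next statement, which contains \eqref{RT} as the case $p=t=1$. Its atomic part is close to results of \cite{BB10,BD10,GMT23}.

\begin{theo}\label{charac}
Let $\frac s{s+1}<p\le1$ and $1\le t\le\infty$. If $t<\infty$, assume $(P_t)$; if $t=\infty$, no Poincar\'e inequality is assumed. Then, for all $\tau\in[t,\infty]$,
$$
\dot S^{1,p}(\Gamma)=\dot M^{1,p}(\Gamma)=\HS^p_{\tau,\max}(\Gamma),
$$
and this space equals $\HS^p_{\tau,ato}(\Gamma)$ and $\HS^p_{\tau,rel}(\Gamma)$ if $\tau>p$. Moreover, for $t<\infty$, the condition $(P_t)$ is equivalent to the pointwise inequality $Nf\lesssim\M^+_tf$ for all $f$.
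\end{theo}

The restriction $\tau\ge t$ cannot be relaxed. In particular, $(P_2)$ does not suffice for \eqref{RT} as it stands, so the passage to $\M_2^+$ in Theorem \ref{main} is needed.

\begin{prop}\label{sharp}
Let $1\le\tau<t<\infty$. There is a graph satisfying \eqref{D}, \eqref{Da} and $(P_t)$ on which the estimate $\|Nf\|_1\lesssim\|\M^+_\tau f\|_1$ fails and, if $\tau>1$, the $(1,\tau)$-atoms are unbounded in $\dot S^{1,1}(\Gamma)$.
\end{prop}

\subsection{Hardy spaces adapted to the Laplacian}
For $R\ge1$, let $J_R=(I+R^2L)^{-1}$. Fix an integer $M\ge1$. Following \cite{Fen14}, let $H^1_L(\Gamma)$ be the space of $\ell^1$ sums of functions $(I-J_\rho)^Mb$, where $b$ is supported in a ball $B$ of radius $\rho$, $\rho^2$ is a positive integer and $\|b\|_2\le V(B)^{-1/2}$. For large $M$, this is the Hardy space defined by the square functions of $L$ \cite{Fen14}. Our proof also gives, on graphs, a converse to the result of \cite{AMR08} recalled in the introduction.

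\begin{theo}\label{adapted}
If $H^1(\Gamma)$ is continuously included in $H^1_L(\Gamma)$, then $(P_2)$ holds.
\end{theo}

\section{A criterion for the Poincar\'e inequality}
It is enough to check the Poincar\'e inequality on bounded functions and up to a small additive error. The proof combines three classical devices: medians \cite{Str79}, chains of balls \cite{Jer86} and Maz'ya's truncation (see \cite{HK00}). Other weak forms of the Poincar\'e inequality are studied in \cite{EB16}.

\begin{prop}\label{crit}
There is $\eps_0>0$, depending only on the constant in \eqref{D}, with the following property. Let $1\le t<\infty$ and $\Lambda\ge1$. Assume that, for all balls $B$ of radius $r\ge1$ and all $f:\Gamma\to[0,1]$,
\begin{equation}\label{AP}
\osc(f,B)\le\eps_0+\Lambda r\Big(\frac1{V(B)}\sum_{\Lambda B}(\nabla f)^tm\Big)^{1/t}.
\end{equation}
Then $(P_t)$ holds.
\end{prop}

\begin{proof}
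A median of $f$ on a ball is a number $M$ such that $\{f\le M\}$ and $\{f\ge M\}$ each cover at least half of its measure. By \eqref{D}, there is $\theta>0$ such that $V(B')\ge\theta V(B)$ whenever $B'\subset B$ and $r(B')\ge r(B)/4$. We take $\eps_0=\theta/4$.

\smallskip\noindent{\bf Comparison of medians.} Let $B',B''\subset B$ have radii at least $r(B)/4$, and let $M',M''$ be medians of an arbitrary function $f$ on these balls. We claim that
\begin{equation}\label{med}
|M''-M'|\lesssim r(B)\Big(\frac1{V(B)}\sum_{\Lambda B}(\nabla f)^tm\Big)^{1/t}.
\end{equation}
Suppose that $M'<M''$, and let $\tilde f=\min\big(1,(f-M')_+/(M''-M')\big)$. Each of the values $0$ and $1$ is taken by $\tilde f$ on a subset of $B$ of measure at least $\theta V(B)/2$. Hence $\osc(\tilde f,B)\ge\theta/2$. As $\nabla\tilde f\le\nabla f/(M''-M')$, the claim follows from \eqref{AP}.

\smallskip\noindent{\bf A pointwise estimate.} Fix $B=B(x_0,r)$ and let $M_0$ be any median of $f$ on $B_0=B(x_0,r/(4\Lambda))$. Put $G=\M_{HL,t}(\one_B\nabla f)$. We show that
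\begin{equation}\label{ptw}
|f(x)-M_0|\lesssim r\,G(x)\qquad(x\in B).
\end{equation}
Let $x_0=y_0,\dots,y_n=x$ be a geodesic, so that $n\le r$. Define
$$
\ell_k=\Big(1-\frac1{8\Lambda}\Big)^kr,\qquad\rho_k=\frac{\ell_k}{4\Lambda},\qquad z_k=y_{\lceil(1-\ell_k/r)n\rceil},\qquad B_k=B(z_k,\rho_k).
$$
Then $d(z_k,x)\le\ell_k$, $d(z_k,x_0)\le r-\ell_k+1$ and $d(z_k,z_{k+1})\le\rho_k/2+1$. For $k\geq1$, let $M_k$ be a median of $f$ on $B_k$. Let $K$ be the first index with $\rho_K<2$.

For $k<K$, we have $B_{k+1}\subset2B_k$ and, since $\ell_k\ge8$,
$$
2\Lambda B_k=B(z_k,\ell_k/2)\subset B\cap B(x,2\ell_k).
$$
Also $V(x,2\ell_k)\lesssim V(B_k)$. Thus \eqref{med}, applied in $2B_k$, gives $|M_k-M_{k+1}|\lesssim\ell_kG(x)$.

Next, $B_K\subset B$ and $\ell_K<8\Lambda$. So every point of $B_K$ is joined to $x$ by a path in $B$ of length at most $8\Lambda+1$. At each vertex $y$ of such a path, $\nabla f(y)\lesssim G(x)$. Hence $|f(x)-M_K|\lesssim G(x)$. Summing over $k$ proves \eqref{ptw}.

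\smallskip\noindent{\bf Truncation.} For $l\in\Z$, let $f_l=\min\big((f-M_0-2^l)_+,2^l\big)$. Then $0$ is a median of $f_l$ on $B_0$. By \eqref{ptw} for $f_l$ and the weak type of $\M_{HL}$,
$$
2^{lt}\,m\big(B\cap\{f-M_0\ge2^{l+1}\}\big)\lesssim r^t\sum_B(\nabla f_l)^tm .
$$
Since $\sum_l|df_l|\le|df|$ on each edge, $\sum_l(\nabla f_l)^t\lesssim(\nabla f)^t$. Summing over $l$, we obtain $\sum_B(f-M_0)_+^tm\lesssim r^t\sum_B(\nabla f)^tm$. The same holds for $-f$, and $\|f-f_B\|_{L^t(B)}\le2\|f-M_0\|_{L^t(B)}$.
\end{proof}

\section{Proofs of the atomic and maximal characterizations}
In this section $p$, $t$ and $\tau$ are as in Theorem \ref{charac}. The hypothesis on $t$ is used only through the inequality
\begin{equation}\label{P1tau}
\osc(f,B)\lesssim r(B)\,V(B)^{-1/\tau}\|\nabla f\|_{L^\tau(B)} .
\end{equation}
This follows from $(P_t)$ and H\"older's inequality, and it holds on every graph when $\tau=\infty$.

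\subsection{Atomic decomposition}
Under \eqref{D}, inequality \eqref{haj} holds with $g=CNf$ \cite[Proposition 3.2]{RT12}. So $\dot S^{1,p}\subset\dot M^{1,p}$. Moreover, an atom of type $(p,\infty)$, relaxed or not, is a bounded multiple of an atom of the same kind and of type $(p,\tau)$. The next two propositions therefore identify $\dot S^{1,p}$, $\dot M^{1,p}$ and the atomic spaces.

\begin{prop}\label{decomp}
Without any Poincar\'e inequality, $\dot M^{1,p}(\Gamma)\subset\HS^p_{\infty,rel}(\Gamma)\subset\HS^p_{\infty,ato}(\Gamma)$, with continuous inclusions.
\end{prop}

\begin{proof}
We use Lipschitz truncation; compare with the Calder\'on-Zygmund decompositions of \cite{BD10,RT12,GMT23}. Let $(f,g)$ satisfy \eqref{haj}, with $g\in L^p$. For $j\in\Z$, the set $\Omega_j=\{g>2^j\}$ has finite measure, so $\Omega_j\ne\Gamma$. The function
$$
f_j(x)=\inf_{y\notin\Omega_j}\big(f(y)+2^{j+1}d(x,y)\big)
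$$
is $2^{j+1}$-Lipschitz and equals $f$ outside $\Omega_j$. Thus $w_j=f_{j+1}-f_j$ is $6\cdot2^j$-Lipschitz and vanishes outside $\Omega_j$, and $df=\sum_jdw_j$ on every edge.

Take a Whitney partition of $\Omega_j$. It consists of balls $B_k=B(x_k,r_k)$, with $r_k=d(x_k,\Gamma\setminus\Omega_j)$, and of functions $\chi_k\geq0$ supported in $B_k$, such that
$$
\sum_k\chi_k=\one_{\Omega_j},\qquad\nabla\chi_k\lesssim\frac1{r_k},\qquad\sum_kV(B_k)\lesssim m(\Omega_j).
$$
(Choose a maximal family of disjoint balls $B(x_k,r_k/10)$. The functions $(1-2d(\cdot,x_k)/r_k)_+$ have boundedly overlapping supports in $\Omega_j$, and their sum is at least $1/2$ there. Divide them by this sum.) On $2B_k$ we have $|w_j|\lesssim2^jr_k$. Hence $\chi_kw_j$ is $\lambda_{jk}=C2^jV(B_k)^{1/p}$ times a relaxed $(p,\infty)$-atom, and
$$
\sum_{j,k}\lambda_{jk}^p\lesssim\sum_j2^{jp}m(\Omega_j)\lesssim\|g\|_p^p .
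$$
This is the first inclusion.

Now let $b$ be a relaxed $(p,\infty)$-atom on $B=B(x_0,r)$. Its integral $I=\sum b\,m$ satisfies $|I|\le rV(B)^{1-1/p}$. Let $\theta_k$ be the multiple of $(1-2^{-k}d(\cdot,x_0)/r)_+$ with integral $1$. Then $\|\nabla\theta_k\|_\infty\lesssim(2^krV(2^kB))^{-1}$ and
$$
b=(b-I\theta_0)+\sum_{k\ge0}I(\theta_k-\theta_{k+1}).
$$
The first term is a bounded multiple of a $(p,\infty)$-atom. The $k$-th term of the series is a $(p,\infty)$-atom on $2^{k+1}B$ times a coefficient of size at most
$$
C2^{-k}\big(V(2^kB)/V(B)\big)^{1/p-1}\lesssim2^{-k(1-s(1/p-1))}.
$$
These coefficients are in $\ell^p$ because $p>s/(s+1)$.
\end{proof}

\begin{prop}\label{atomsN}
If $\tau>p$, then $\HS^p_{\tau,ato}(\Gamma)$ and $\HS^p_{\tau,rel}(\Gamma)$ are continuously included in $\dot S^{1,p}(\Gamma)$.
\end{prop}

\begin{proof}
If $df=\sum\lambda_idb_i$, then $Nf\le\sum|\lambda_i|Nb_i$. So it is enough to bound $\|Nb\|_p$ for an atom $b$ of either kind on $B=B(x_0,r)$. By \eqref{P1tau} or by H\"older's inequality, $\|b\|_1\lesssim rV(B)^{1-1/p}$.

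By \eqref{P1tau}, $Nb\lesssim\M_{HL,\tau}(\nabla b)$. The weak type of $\M_{HL}$ and the condition $p<\tau$ give
$$
\|Nb\|_{L^p(2B)}\lesssim V(B)^{1/p-1/\tau}\|\nabla b\|_\tau\le1 .
$$
If $y\notin2B$, a ball that contains $y$ and meets $B$ has radius at least $d(y,x_0)/4$. Therefore
\begin{equation}\label{far}
Nb(y)\lesssim\frac{\|b\|_1}{d(y,x_0)\,V(x_0,d(y,x_0))}\qquad(y\notin2B).
\end{equation}
It follows that $\|Nb\|^p_{L^p(C_k(B))}\lesssim2^{-kp}2^{ks(1-p)}$, which is summable.
\end{proof}

\subsection{Maximal characterization}
Let $F$ be admissible for $\M^+_\tau$ on a ball $B$. Then $\delta F$ is supported in $B$ and has integral zero. This observation, and H\"older's inequality applied to $\langle df,F\rangle_{L^2(E)}$, show that on any graph
\begin{equation}\label{Mupper}
\M^+_\tau f\le Nf,\qquad\M^+_\tau f\lesssim\M_{HL,\tau}(\nabla f).
\end{equation}

For the reverse bound we solve a divergence equation by duality, as in \cite{BD11,RT12}. Let $B=B(x_0,r)$ and $\tilde B=B(x_0,r+1)$. Put $\sigma=\operatorname{sgn}(f-f_B)$ and $a=(\sigma-\sigma_B)\one_B$. By \eqref{P1tau}, every function $\varphi$ satisfies
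$$
|\langle\varphi,a\rangle|\le2V(B)\osc(\varphi,B)\lesssim rV(B)^{1/\tau'}\|d\varphi\|_{L^\tau(E_{\tilde B})}.
$$
The Hahn-Banach theorem provides an antisymmetric $F$, supported in $E_{\tilde B}$, such that $\|F\|_{L^{\tau'}(E)}\lesssim rV(B)^{1/\tau'}$ and $\langle d\varphi,F\rangle_{L^2(E)}=\langle\varphi,a\rangle$ for all $\varphi$. Then $\delta F=-a$ on $\Gamma$, and $F/(CrV(B))$ is admissible on $\tilde B$. As $\langle f,a\rangle=V(B)\osc(f,B)$, we obtain $Nf\lesssim\M^+_\tau f$.

Finally, assume that $Nf\lesssim\M^+_tf$ for all $f$, with $t<\infty$. Let $f:\Gamma\to[0,1]$, $B=B(x_0,r)$ and $\kappa\ge2$. Choose a $\frac2{\kappa r}$-Lipschitz function $0\le\zeta\le1$, equal to $1$ on $B$ and supported in $\kappa B$. Then $\nabla(\zeta f)\le\one_{\kappa B}\nabla f+2/(\kappa r)$. By \eqref{Mupper} and the weak type of $\M_{HL}$,
$$
\osc(f,B)\le r\min_BN(\zeta f)\lesssim\frac1\kappa+r\Big(\frac1{V(B)}\sum_{\kappa B}(\nabla f)^tm\Big)^{1/t},
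$$
with a constant independent of $\kappa$. For large $\kappa$, Proposition \ref{crit} gives $(P_t)$. This completes the proof of Theorem \ref{charac}.\qed

\subsection{Sharpness of the exponents}
\begin{proof}[Proof of Proposition \ref{sharp}]
Fix $\gamma\in(\tau-1,t-1)$. On $\Gamma=\Z$, let $Z=\{0\}\cup\{\pm2^k;\,k\ge0\}$ and $w(x)=(1+d(x,Z))^\gamma$. Set $\mu_{xy}=\min(w(x),w(y))$ for $|x-y|\le1$. Then $m\sim w$ and \eqref{Da} holds.

Let $I$ be an interval with $\ell$ points. If $d(\cdot,Z)\ge2\ell$ somewhere on $I$, then $w$ is comparable to a constant on $I$. Otherwise $w\lesssim\ell^\gamma$ on $I$ and, for $1\le h\le\ell$, at most $Ch\log(2\ell/h)$ points of $I$ satisfy $d(x,Z)<h$. As $\gamma<t-1$, the average of $w^{-1/(t-1)}$ on $I$ is then $\lesssim\ell^{-\gamma/(t-1)}$. So $w$ is a Muckenhoupt $A_t$ weight, and $V(0,R)\sim R^{1+\gamma}$. The $A_t$ condition implies \eqref{D}. It also implies $(P_t)$, by H\"older's inequality applied to the sum of $|df|$ along an interval.

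For $r=2^k$, let $f=\one_{(r,2r]}-c\one_{(2r,4r]}$, where $c\sim1$ is chosen so that $\sum fm=0$. Then $\|f\|_1\sim r^{1+\gamma}$, and $\|\nabla f\|_q\lesssim1$ for all $q\ge1$. The ball $B(0,4r)$ shows that $\|Nf\|_1\gtrsim r^\gamma$.

Note that $(1+\gamma)/q'<\gamma$ whenever $1<q<1+\gamma$. If $\tau>1$, then $f$ is $Cr^{(1+\gamma)/\tau'}=o(r^\gamma)$ times a $(1,\tau)$-atom. In all cases, take $q\in(\tau,1+\gamma)$ and $R=r^{1+\eps}$. By \eqref{Mupper}, the $L^q$-boundedness of $\M_{HL,\tau}$ and \eqref{far},
$$
\|\M^+_\tau f\|_1\le\|\M^+_\tau f\|_{L^1(B(0,R))}+\|Nf\|_{L^1(\Z\setminus B(0,R))}\lesssim R^{(1+\gamma)/q'}+\frac{r^{1+\gamma}}R .
$$
This is $o(r^\gamma)$ if $\eps>0$ is small.
\end{proof}

\section{Boundedness of Riesz transforms}

\subsection{Estimates on $L^2$}
We use Carne's estimate \cite{Car85}: for $U,W\subset\Gamma$ and $k\ge1$,
\begin{equation}\label{carne}
\|\one_UP^k\one_W\|_{2\to2}\le2e^{-d(U,W)^2/(2k)} .
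\end{equation}
(Expand $P^k$ in Chebyshev polynomials of $P$. They are contractions of $L^2$, and their coefficients have binomial tails.)

We also need a Caccioppoli inequality. Let $\chi$ be bounded and $\lambda$-Lipschitz, and let $U$ be the set of points within distance $1$ of its support. For $v\in L^2(\Gamma)$,
\begin{equation}\label{cacc}
\|\nabla(\chi v)\|_2^2\le\langle Lv,\chi^2v\rangle+\lambda^2\|v\|^2_{L^2(U)} .
\end{equation}
This follows by summing over the edges the identity $(d(\chi v))^2=dv\,d(\chi^2v)+v(x)v(y)(d\chi)^2$.

\begin{lem}\label{L2}
Let $f\in L^2(\Gamma)$. Then $L^{1/2}f$ exists and is given by the spectral theorem, $L^{-1/2}f$ exists, and $L^{1/2}L^{-1/2}f=f$ and $L^{-1/2}L^{1/2}f=f$. Moreover, for all $n$,
$$
\|T_nf\|_2\le\sqrt2\,\|\nabla f\|_2,\qquad\|\nabla S_nf\|_2\le\sqrt2\,\|f\|_2 .
$$
\end{lem}

\begin{proof}
The functions $\sigma_n(z)=\sqrt{1-z}\sum_{k<n}c_kz^k$ are bounded by $\sqrt2$ on $[-1,1]$ and tend to $1$ on $[-1,1)$. Since $m(\Gamma)=\infty$, $1$ is not an eigenvalue of $P$. So $\sigma_n(P)\to I$ strongly. With the spectral square root, we have
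$$
T_n=\sigma_n(P)L^{1/2},\qquad S_nL^{1/2}=L^{1/2}S_n=\sigma_n(P),\qquad\|\nabla f\|_2=\|L^{1/2}f\|_2 .
$$
This gives all the claims except $L^{1/2}L^{-1/2}f=f$. For that one, note that $T_nu(x)$ is a finite linear combination of values of $du$. Hence $T_nL^{-1/2}f=\lim_kT_nS_kf=\lim_kS_nT_kf=\sigma_n(P)f$ pointwise, and this tends to $f$.
\end{proof}

\subsection{The square root}
No Poincar\'e inequality is used in this subsection.

\begin{prop}\label{sqrt}
Let $\frac s{s+1}<p\le1$, and let $b$ be a relaxed $(p,2)$-atom on a ball $B$. Then $\|L^{1/2}b\|_{H^p}\lesssim1$ and, for $1<q\le2$,
\begin{equation}\label{annuli}
\|L^{1/2}b\|_{L^q(C_k(B))}\lesssim2^{-k}V(B)^{1/q-1/p}\qquad(k\ge0).
\end{equation}
If $du=\sum\lambda_idb_i$ with relaxed $(p,2)$-atoms $b_i$ and $(\lambda_i)\in\ell^p$, then $L^{1/2}u=\sum\lambda_iL^{1/2}b_i$.
\end{prop}

\begin{proof}
We first prove \eqref{annuli} for $T_nb$, uniformly in $n$. For $k=0$, use Lemma \ref{L2} and H\"older's inequality. Let $k\ge1$, $r=r(B)$ and $D=2^kr$. Interpolating \eqref{carne} with the contractivity of $P$ on $L^1$, we get
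$$
\|P^ib\|_{L^q(C_k(B))}\lesssim e^{-cD^2/i}\|b\|_q\le e^{-cD^2/i}\,rV(B)^{1/q-1/p}.
$$
Now $\sum_i\beta_ie^{-cD^2/i}+c_{n-1}e^{-cD^2/n}\lesssim1/D$. So \eqref{ST} gives the bound for $T_nb$, and \eqref{annuli} follows in the limit.

Choose $q$ so close to $1$ that $\eps=1-s(1/p-1/q)>0$, and write $V_k=V(2^{k+1}B)$. The right-hand side of \eqref{annuli} is then $\lesssim2^{-k\eps}V_k^{1/q-1/p}$. In particular $\|T_nb\|_p\lesssim1$, so that $|T_nb(x)|\lesssim m(x)^{-1/p}$. Since $T_nu=\sum\lambda_iT_nb_i$, the last assertion follows by dominated convergence.

It remains to decompose $\phi=L^{1/2}b$, which is a molecule in the sense of \cite{CW77}. It has integral zero, since $\phi=\sum_i\beta_i(b-P^ib)$ in $L^1$. Put $I_k=\sum_{C_k(B)}\phi\,m$, $\Sigma_k=\sum_{l\ge k}I_l$ and $\theta_k=\one_{2^{k+1}B}/V_k$. Then $\Sigma_0=0$, $|I_k|+|\Sigma_k|\lesssim2^{-k\eps}V_k^{1-1/p}$, and
$$
\phi=\sum_{k\ge0}\big(\phi\one_{C_k(B)}-I_k\theta_k\big)+\sum_{k\ge1}\Sigma_k(\theta_k-\theta_{k-1}).
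$$
Each term of index $k$ is supported in $2^{k+1}B$, has integral zero, and has $L^q$ norm $\lesssim2^{-k\eps}V_k^{1/q-1/p}$. By \cite[Theorem A]{CW77}, atoms normalized in $L^q$, $q>1$, define the same space $H^p$. So these terms have $H^p$ quasi-norm $\lesssim2^{-k\eps}$.
\end{proof}

Together with Proposition \ref{decomp}, this shows that $L^{1/2}$ is bounded from $\dot M^{1,p}(\Gamma)$ to $H^p(\Gamma)$, which is the first assertion of Theorem \ref{main}.

\subsection{The Riesz potential}
In this subsection, assume $(P_2)$. Let $h_k$ be the kernel of $P^k$ with respect to $m$. Delmotte's Gaussian bound and H\"older regularity estimate (\cite{Del99}, Theorem 1.7 and Proposition 4.1) provide $c>0$ and $\eta\in(0,1]$ such that, for $k\ge1$ and $d(y,y_0)\le\sqrt k$,
\begin{equation}\label{gauss}
h_k(x,y)\lesssim\frac{e^{-cd(x,y)^2/k}}{V(y,\sqrt k)},\qquad
|h_k(x,y)-h_k(x,y_0)|\lesssim\Big(\frac{d(y,y_0)}{\sqrt k}\Big)^\eta\frac{e^{-cd(x,y_0)^2/k}}{V(y_0,\sqrt k)} .
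\end{equation}
Set $p_0=s/(s+\eta)$.

The proof in \cite{RT12} sums the whole series $\sum c_kP^ka$ on each annulus, and the volume assumption is used there to control large times. We cut the series into dyadic blocks in time and treat each block at its own scale.

\begin{prop}\label{pot}
For $p_0<p\le1$, the operator $L^{-1/2}$ is defined on $H^p(\Gamma)$ and bounded from $H^p(\Gamma)$ to $\dot S^{1,p}(\Gamma)$.
\end{prop}

\begin{proof}
Let $a$ be an $H^p$-atom on $B=B(y_0,r)$. We may take $r$ to be an integer. We claim that
\begin{equation}\label{Sn}
\|S_na\|_{\HS^p_{2,rel}}\lesssim1\qquad\text{uniformly in }n.
\end{equation}

\smallskip\noindent{\bf Estimates on blocks.} Put $r_j=2^jr$. Write $S_na=\sum_{j\ge0}u_j$, where $u_0$ collects the terms $c_kP^ka$ with $k<r^2$, and $u_j$, $j\geq1$, collects those with $r_{j-1}^2\le k<r_j^2$. A nonempty block $u_j=\sum_{k_1\le k<k_2}c_kP^ka$ satisfies
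\begin{equation}\label{abel}
Lu_j=c_{k_1}P^{k_1}a-\sum_{k_1<k<k_2}\beta_kP^ka-c_{k_2-1}P^{k_2}a .
\end{equation}
With a small enough $c>0$, define
$$
\Phi_j(x)=\frac{2^{-j\eta}\,V(B)^{1-1/p}}{V(y_0,r_j)}\,e^{-cd(x,y_0)^2/r_j^2}.
$$
Recall that $\|a\|_1\le V(B)^{1-1/p}$ and $\sum a\,m=0$. If $j\ge1$ and $r_{j-1}^2\le k\le r_j^2$, the second estimate in \eqref{gauss} gives $|P^ka|\lesssim\Phi_j$. If $k\le r^2$, the first estimate and \eqref{vol} give $|P^ka|\lesssim kr^{-2}\Phi_0$ outside $2B$. By \eqref{abel},
\begin{equation}\label{block}
|u_j|\lesssim r_j\Phi_j,\qquad|Lu_j|\lesssim r_j^{-1}\Phi_j,
\end{equation}
on $\Gamma$ if $j\ge1$, and outside $2B$ if $j=0$.

\smallskip\noindent{\bf Decomposition of a block.} Fix $j$ and let $B_{jl}=B(y_0,2^{l+3}r_j)$. Choose a partition of unity $(\chi_l)_{l\ge0}$ such that $0\le\chi_l\le1$, and $\chi_l$ is $C(2^lr_j)^{-1}$-Lipschitz and supported in $B_{jl}$. For $l\ge1$, we also require that $\chi_l=0$ on $B(y_0,2^{l+1}r_j)$. Let
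$$
e_{jl}=\frac{2^{-j\eta}\,V(B)^{1-1/p}}{V(y_0,r_j)}\,e^{-c4^l}.
$$
If $(j,l)\ne(0,0)$, then \eqref{block} holds, with $\Phi_j\lesssim e_{jl}$, within distance $1$ of the support of $\chi_l$. By \eqref{cacc},
$$
\|\chi_lu_j\|_2\lesssim r_je_{jl}V(B_{jl})^{1/2},\qquad\|\nabla(\chi_lu_j)\|_2\lesssim e_{jl}V(B_{jl})^{1/2}.
$$
So $\chi_lu_j$ is a relaxed $(p,2)$-atom on $B_{jl}$ times
$$
\lambda_{jl}=Ce_{jl}V(B_{jl})^{1/p}\lesssim2^{-j(\eta-s(1/p-1))}\,2^{ls/p}e^{-c4^l}.
$$
These coefficients are in $\ell^p$ because $p>p_0$.

For the remaining term, $\|u_0\|_2\lesssim r\|a\|_2$, and $\|\nabla u_0\|_2\lesssim\|a\|_2$ by Lemma \ref{L2}. Thus $\chi_0u_0$ is a bounded multiple of a relaxed $(p,2)$-atom on $8B$. This proves \eqref{Sn}.

\smallskip\noindent{\bf Conclusion.} Let $f=\sum\lambda_ia_i\in H^p(\Gamma)$, so that $S_nf=\sum\lambda_iS_na_i$. On a fixed edge, $dS_na_i$ is bounded uniformly in $n$ and $i$ by \eqref{Sn}. It converges as $n\to\infty$ by Lemma \ref{L2}. By dominated convergence, $L^{-1/2}f$ exists. Fatou's lemma, \eqref{Sn} and Proposition \ref{atomsN} give
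$$
\|NL^{-1/2}f\|_p^p\le\liminf_n\|NS_nf\|_p^p\lesssim\sum_i|\lambda_i|^p.\qedhere
$$
\end{proof}

For $p_0<p\le1$, the operators $L^{1/2}:\dot M^{1,p}\to H^p$ and $L^{-1/2}:H^p\to\dot S^{1,p}=\dot M^{1,p}$ are therefore both bounded. By Lemma \ref{L2}, they are inverse to each other on finite combinations of atoms, which are dense in both spaces. Hence they are mutually inverse isomorphisms, and $\HS^p_{pot}=\dot M^{1,p}$. With Theorem \ref{charac} for $t=2$, this shows that assertion $1$ of Theorem \ref{main} implies all the other assertions of that theorem, including the last one.

\section{Necessity of the Poincar\'e inequality}
From now on, only \eqref{D} and \eqref{Da} are assumed. The strategy is as follows. An atom $a$ of $H^1(\Gamma)$ is written as a sum of molecules with bounded total coefficient. Each molecule contributes to $J_Ra$, near the support of $a$, only when $R$ is close to its own radius. So among many well separated scales $R$ there is one at which $J_Ra$ is small there. At that scale, the pairing of $a$ with a bounded function is controlled by its local energy, and this gives \eqref{AP}.

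\subsection{Resolvents and molecules}
We have $J_R=\frac1{1+R^2}\sum_{k\ge0}\big(\frac{R^2}{1+R^2}\big)^kP^k$. Hence $J_R$ is a contraction of $L^1$ and $\|LJ_R\|_{1\to1}\le2R^{-2}$. For $R\ge1$, the bound $\big(\frac{R^2}{1+R^2}\big)^k\le e^{-k/(2R^2)}$ and \eqref{carne} yield
\begin{equation}\label{offJ}
\|\one_UJ_R\one_W\|_{2\to2}\lesssim e^{-d(U,W)/(2R)} .
\end{equation}

\begin{defi}\label{mol}
A function $\phi$ is an \emph{$L$-molecule} of radius $\rho\ge1$ if there is a ball $B$ of radius $\rho$ such that
\begin{itemize}
\item[$1.$] $\|\phi\|_2\le V(B)^{-1/2}$;
\item[$2.$] $\|\phi\|_{L^1(\Gamma\setminus KB)}\le K^{-1/2}$ for all $K\ge2$;
\item[$3.$] $\|J_R\phi\|_1\le\rho/R$ for all $R\ge1$.
\end{itemize}
\end{defi}

The first two conditions imply that $\|\phi\|_1\lesssim1$.

\begin{lem}\label{exmol}
The following functions are bounded multiples of $L$-molecules:
\begin{itemize}
\item[$1.$] $L^{1/2}b$, where $b$ is a relaxed $(1,2)$-atom;
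\item[$2.$] $(I-J_\rho)^Mb$, where $b$ is supported in a ball $B$ of radius $\rho$ and $\|b\|_2\le V(B)^{-1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
In the first case, let $B$ be the ball of $b$ and $\rho$ its radius. Condition $1$ is the bound on $\|\nabla b\|_2$. Take $q$ with $s/q'\le1/2$ in \eqref{annuli}. Then $\|L^{1/2}b\|_{L^1(C_k(B))}\lesssim2^{-k/2}$, which gives condition $2$. Next, $I-P^k=(I+\dots+P^{k-1})L$, so $\|(I-P^k)J_R\|_{1\to1}\le2\min(1,kR^{-2})$. As $\|b\|_1\le\rho$,
$$
\|J_RL^{1/2}b\|_1\le2\sum_{k\ge1}\beta_k\min(1,kR^{-2})\|b\|_1\lesssim\frac\rho R .
$$

In the second case, condition $1$ follows from the spectral theorem. Outside $B$, the function is a fixed linear combination of $J_\rho b,\dots,J_\rho^Mb$. Iterating \eqref{offJ}, we bound its norm in $L^1(C_k(B))$ by $C2^{ks/2}e^{-c2^k}$, which gives condition $2$. Finally, $I-J_\rho=\rho^2LJ_\rho$ and $\|b\|_1\le1$, so
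$$
\|J_R(I-J_\rho)^Mb\|_1\le2^M\min(1,\rho^2R^{-2})\le2^M\rho/R.\qedhere
$$
\end{proof}

\begin{lem}\label{window}
Let $\gamma=\frac\nu{2(s+1)}$. For every $L$-molecule $\phi$ of radius $\rho$, all $x_0\in\Gamma$ and all $1\le R\le R'$,
$$
\|J_R\phi\|_{L^1(B(x_0,R'))}\lesssim\min\Big(1,\ \frac\rho R,\ \Big(\frac{R'}\rho\Big)^\gamma\Big).
$$
\end{lem}

\begin{proof}
Only the third bound, for $\rho>R'$, needs a proof. Let $B=B(z,\rho)$ be the ball of $\phi$, and put $\xi=d(x_0,z)/\rho$. Let $K\ge2$. The part of $\phi$ outside $KB$ contributes at most $K^{-1/2}$.

For the part inside $KB$, note that $d(B(x_0,R'),KB)\ge(\xi-K-1)\rho$ and $R\le\rho$. Moreover, by \eqref{vol},
$$
V(x_0,R')\lesssim(R'/\rho)^\nu\,V(x_0,\rho)\lesssim(R'/\rho)^\nu(1+\xi)^s\,V(B).
$$
By the Cauchy-Schwarz inequality and \eqref{offJ}, this part contributes at most a constant times
$$
(R'/\rho)^{\nu/2}(1+\xi)^{s/2}e^{-(\xi-K-1)_+/2}\lesssim(R'/\rho)^{\nu/2}K^{s/2}.
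$$
Choose $K=2(\rho/R')^{\nu/(s+1)}$.
\end{proof}

\subsection{From molecules to the Poincar\'e inequality}

\begin{lem}\label{energy}
Let $a$ be an $H^1$-atom on $B=B(x_0,r)$. Let $R\ge r$, $\kappa\ge32$ and $R'=\kappa R$. For all $f:\Gamma\to[0,1]$,
$$
|\langle f,a\rangle|\le\|J_Ra\|_{L^1(B(x_0,R'))}+R\,\frac{\|\nabla f\|_{L^2(B(x_0,R'))}}{V(B)^{1/2}}+C\Big(\frac{R'}r\Big)^{s/2}e^{-\kappa/32},
$$
where $C$ is independent of $\kappa$ and $R$.
\end{lem}

\begin{proof}
Let $v=J_Ra$, so that $a=v+R^2Lv$. Let $0\le\zeta\le1$ be $\frac2{R'}$-Lipschitz, equal to $1$ on $B(x_0,R'/2)$ and supported in $B(x_0,R')$. Then
$$
\langle f,a\rangle=\langle\zeta f,v\rangle+R^2\langle\zeta f,Lv\rangle .
$$
The first term is at most $\|v\|_{L^1(B(x_0,R'))}$ in absolute value. Since $d(\zeta f)(x,y)=\zeta(x)df(x,y)+f(y)d\zeta(x,y)$ and $|f|\le1$,
$$
|\langle\zeta f,Lv\rangle|\le\langle\zeta\nabla f,\nabla v\rangle+\langle\nabla\zeta,\nabla v\rangle .
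$$
By the spectral theorem, $\|\nabla v\|_2\le R^{-1}\|a\|_2\le R^{-1}V(B)^{-1/2}$. So $R^2\langle\zeta\nabla f,\nabla v\rangle$ is bounded by the second term in the statement.

To estimate $\langle\nabla\zeta,\nabla v\rangle$, take an $\frac8{R'}$-Lipschitz function $\chi$ that vanishes on $B(x_0,R'/8)$ and equals $1$ outside $B(x_0,R'/4)$. On the support of $\nabla\zeta$, we have $\nabla v=\nabla(\chi v)$. Since $\chi a=0$,
$$
\langle Lv,\chi^2v\rangle=-R^{-2}\|\chi v\|_2^2\le0 .
$$
The points within distance $1$ of the support of $\chi$ lie at distance at least $R'/8-1-r\ge R'/16$ from $B$. Hence \eqref{cacc} and \eqref{offJ} give
$$
\|\nabla(\chi v)\|_2\lesssim\frac{e^{-\kappa/32}}{R'\,V(B)^{1/2}} .
$$
As $\|\nabla\zeta\|_2\lesssim V(x_0,2R')^{1/2}/R'$ and $R\le R'$, we get $R^2\langle\nabla\zeta,\nabla v\rangle\lesssim(R'/r)^{s/2}e^{-\kappa/32}$.
\end{proof}

\begin{prop}\label{key}
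Assume that there is $A>0$ such that every $H^1$-atom can be written as $\sum\lambda_i\phi_i$, with $L$-molecules $\phi_i$ and $\sum|\lambda_i|\le A$. Then $(P_2)$ holds.
\end{prop}

\begin{proof}
We check \eqref{AP} with $t=2$. Let $B=B(x_0,r)$ and $f:\Gamma\to[0,1]$. With $\sigma=\operatorname{sgn}(f-f_B)$, the function
$$
a=\frac{(\sigma-\sigma_B)\one_B}{2V(B)}
$$
is an $H^1$-atom, and $\langle f,a\rangle=\frac12\osc(f,B)$. Write $a=\sum\lambda_i\phi_i$ as in the hypothesis. The series converges in $L^1(\Gamma)$.

Let $n\ge1$ be an integer and $\kappa\ge32$. For $1\le j\le n$, put $R_j=\kappa^{2j}r$ and $R_j'=\kappa R_j$. For any $\rho\ge1$,
$$
\sum_{j:\,R_j\ge\rho}\frac\rho{R_j}\le2,\qquad\sum_{j:\,R_j'\le\rho}\Big(\frac{R_j'}\rho\Big)^\gamma\le\frac1{1-2^{-\gamma}},
$$
and at most one $j$ satisfies $R_j<\rho<R'_j$. By Lemma \ref{window},
$$
\sum_{j=1}^n\|J_{R_j}a\|_{L^1(B(x_0,R_j'))}\le\sum_i|\lambda_i|\sum_{j=1}^n\|J_{R_j}\phi_i\|_{L^1(B(x_0,R_j'))}\le CA,
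$$
where $C$ depends neither on $n$ nor on $\kappa$. So one term on the left is at most $CA/n$. Applying Lemma \ref{energy} at the corresponding scale, we obtain
$$
\frac12\osc(f,B)\le\frac{CA}n+C\kappa^{(2n+1)s/2}e^{-\kappa/32}+\kappa^{2n}r\Big(\frac1{V(B)}\sum_{\kappa^{2n+1}B}(\nabla f)^2m\Big)^{1/2}.
$$
Choose first $n$, and then $\kappa$, so large that each of the first two terms is at most $\eps_0/4$. These choices do not depend on $B$ or $f$. Thus \eqref{AP} holds with $\Lambda=\kappa^{2n+1}$, and Proposition \ref{crit} gives $(P_2)$.
\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that each of the assertions $2$, $3$ and $4$ implies $(P_2)$. Each of them has the following consequence: every $H^1$-atom $a$ can be written as $a=L^{1/2}u$ with $\|u\|_{\dot M^{1,1}}\lesssim1$.

Under $2$ or $3$, take $u=L^{-1/2}a$ and use Lemma \ref{L2}, together with the inclusion $\dot S^{1,1}\subset\dot M^{1,1}$. Under $4$, apply the open mapping theorem to the bounded operator $L^{1/2}:\dot M^{1,1}\to H^1$. Both spaces are complete, since they have atomic descriptions.

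By Proposition \ref{decomp}, $du=\sum\lambda_idb_i$ with relaxed $(1,2)$-atoms $b_i$ and $\sum|\lambda_i|\lesssim1$. By Proposition \ref{sqrt}, $a=\sum\lambda_iL^{1/2}b_i$. Lemma \ref{exmol} and Proposition \ref{key} now give $(P_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adapted}]
By the second part of Lemma \ref{exmol}, the continuous inclusion $H^1(\Gamma)\subset H^1_L(\Gamma)$ implies the hypothesis of Proposition \ref{key}.
\end{proof}

\begin{thebibliography}{CJLL26}

\bibitem[AMR08]{AMR08} P.~Auscher, A.~McIntosh and E.~Russ. Hardy spaces of differential forms on Riemannian manifolds. \emph{J. Geom. Anal.}, 18:192--248, 2008.

\bibitem[ART05]{ART05} P.~Auscher, E.~Russ and P.~Tchamitchian. Hardy Sobolev spaces on strongly Lipschitz domains of $\R^n$. \emph{J. Funct. Anal.}, 218:54--109, 2005.

\bibitem[BB10]{BB10} N.~Badr and F.~Bernicot. Abstract Hardy-Sobolev spaces and interpolation. \emph{J. Funct. Anal.}, 259:1169--1208, 2010.

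\bibitem[BD10]{BD10} N.~Badr and G.~Dafni. An atomic decomposition of the Haj\l asz Sobolev space $M^1_1$ on manifolds. \emph{J. Funct. Anal.}, 259:1380--1420, 2010.

\bibitem[BD11]{BD11} N.~Badr and G.~Dafni. Maximal characterization of Hardy-Sobolev spaces on manifolds. \emph{Contemp. Math.}, 545:13--21, 2011.

\bibitem[BuD14]{BuD14} T.~A. Bui and X.~T. Duong. Hardy spaces associated to the discrete Laplacians on graphs and boundedness of singular integrals. \emph{Trans. Amer. Math. Soc.}, 366:3451--3485, 2014.

\bibitem[Car85]{Car85} T.~K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.}, 109:399--405, 1985.

\bibitem[CJLL26]{CJLL26} R.~Chen, R.~Jiang, B.~Li and H.-Q. Li. The Coulhon-Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503.

\bibitem[CG98]{CG98} T.~Coulhon and A.~Grigor'yan. Random walks on graphs with regular volume growth. \emph{Geom. Funct. Anal.}, 8:656--701, 1998.

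\bibitem[CW77]{CW77} R.~R. Coifman and G.~Weiss. Extensions of Hardy spaces and their use in analysis. \emph{Bull. Amer. Math. Soc.}, 83:569--645, 1977.

\bibitem[Del99]{Del99} T.~Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana}, 15:181--232, 1999.

\bibitem[DP16]{DP16} J.~Dziuba\'nski and M.~Preisner. Hardy spaces for semigroups with Gaussian bounds. arXiv:1606.01064.

\bibitem[EB16]{EB16} S.~Eriksson-Bique. Classifying Poincar\'e inequalities and the local geometry of RNP-differentiability spaces. arXiv:1607.07428.

\bibitem[Fen14]{Fen14} J.~Feneuil. Hardy and BMO spaces on graphs, application to Riesz transform. arXiv:1411.3352.

\bibitem[FS72]{FS72} C.~Fefferman and E.~M. Stein. $H^p$ spaces of several variables. \emph{Acta Math.}, 129:137--193, 1972.

\bibitem[GMT23]{GMT23} J.~M. Gallegos, M.~Mourgoglou and X.~Tolsa. Extrapolation of solvability of the regularity and the Poisson regularity problems in rough domains. arXiv:2306.06185.

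\bibitem[HK00]{HK00} P.~Haj\l asz and P.~Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.}, 145(688), 2000.

\bibitem[Jer86]{Jer86} D.~Jerison. The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. \emph{Duke Math. J.}, 53:503--523, 1986.

\bibitem[KS08]{KS08} P.~Koskela and E.~Saksman. Pointwise characterizations of Hardy-Sobolev functions. \emph{Math. Res. Lett.}, 15:727--744, 2008.

\bibitem[KT07]{KT07} J.~Kinnunen and H.~Tuominen. Pointwise behaviour of $M^{1,1}$ Sobolev functions. \emph{Math. Z.}, 257:613--630, 2007.

\bibitem[Miy90]{Miy90} A.~Miyachi. Hardy-Sobolev spaces and maximal functions. \emph{J. Math. Soc. Japan}, 42:73--90, 1990.

\bibitem[PS22]{PS22} M.~Preisner and A.~Sikora. Hardy spaces meet harmonic weights revisited. arXiv:2212.00547.

\bibitem[Rus01]{Rus01} E.~Russ. $H^1$-$L^1$ boundedness of Riesz transforms on Riemannian manifolds and on graphs. \emph{Potential Anal.}, 14:301--330, 2001.

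\bibitem[RT12]{RT12} E.~Russ and M.~Turkawi. Sobolev and Hardy-Sobolev spaces on graphs. arXiv:1210.3186.

\bibitem[Str79]{Str79} J.-O. Str\"omberg. Bounded mean oscillation with Orlicz norms and duality of Hardy spaces. \emph{Indiana Univ. Math. J.}, 28:511--544, 1979.

\bibitem[Wan26]{Wan26} Z.~Wang. Endpoint Riesz transforms on normalized graphs. arXiv:2609.28531.

\end{thebibliography}
\end{document}
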